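\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\be}{\boldsymbol{e}}

\title[The $D_4$ root system as a spherical design]{A short proof of the uniqueness of the $D_4$ root system as a spherical design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B30, 52C17}
\keywords{Spherical designs of harmonic index, the $D_4$ root system, orthonormal bases}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Hirao-Nozaki-Tasaka that, up to orthogonal transformations, the normalized $D_4$ root system is the only antipodal spherical $\{10,4,2\}$-design with 24 points on the three dimensional sphere.
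We first determine the inner products, using their test polynomial.
We then see from one identity of degree four that the design contains an orthonormal basis, and in this basis only 24 points are possible.
The proof needs no distance distributions, no derived codes, and no classification of root systems or tight designs.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\Sph^{d-1}$ be the unit sphere of $\R^d$ with the standard inner product $\langle\ ,\ \rangle$, and let ${\rm Harm}_\ell(\R^d)$ be the space of real harmonic polynomials on $\R^d$ that are homogeneous of degree $\ell$.
Given a set $T$ of positive integers, a {\itshape spherical $T$-design} is a non-empty finite set $X\subset\Sph^{d-1}$ satisfying
\[
\sum_{\bx\in X}P(\bx)=0\qquad\text{whenever $\ell\in T$ and $P\in{\rm Harm}_\ell(\R^d)$}.
\]
It is {\itshape antipodal} if $X=-X$.
The choice $T=\{1,\ldots,t\}$ gives the spherical $t$-designs of Delsarte-Goethals-Seidel \cite{DGS77}, and the general notion goes back to Delsarte-Seidel \cite{DS89}.

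The {\itshape $D_4$ root system} $\mathbf{D}_4$ consists of the 24 vectors of $\R^4$ with two coordinates in $\{\pm1\}$ and two coordinates equal to $0$.
Its normalization $\frac{1}{\sqrt2}\mathbf{D}_4$ is a spherical $5$-design.
Cohn-Conway-Elkies-Kumar \cite{CCEK07}, building on a construction of Sali, placed it in a three-parameter family of $5$-designs with 24 points, and a recent preprint of Cheng-Yu \cite{CY26} shows that there are no others on $\Sph^3$.
Hirao-Nozaki-Tasaka \cite{HNT23} observed that $\frac{1}{\sqrt2}\mathbf{D}_4$ also satisfies the design condition in degree $10$.
Their main result says that this extra condition characterizes it.

\begin{thm}[{\cite[Theorem 1.1]{HNT23}}]\label{thm:main}
Let $X\subset\Sph^3$ be an antipodal spherical $\{10,4,2\}$-design with $|X|=24$.
Then some orthogonal transformation of $\R^4$ maps $X$ onto $\frac{1}{\sqrt2}\mathbf{D}_4$.
\end{thm}

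The original proof has two steps.
The first shows, by linear programming, that all inner products in $X$ lie in $\{0,\pm\frac12,\pm1\}$.
The second and longer step cuts $X$ into parallel layers, identifies these as an octahedron and two cubes, and finds their relative position.
The sequel \cite{HNT25} quotes the theorem without a new proof.
The second step can also be carried out by appealing to the classification of simply laced root systems.
This is how the uniqueness of the kissing configuration in $\R^4$, due to de Laat-Leijenhorst-de Muinck Keizer \cite{LLM24}, is deduced once its inner products are known (see also Musin \cite[Section 4.6]{Musin}, and Bannai-Sloane \cite{BS81} for the case of $E_8$).

The purpose of this paper is to replace the second step by a few lines of linear algebra.
The key is the identity
\[
\sum_{\bx\in X}\big(1-4\langle\bx,\by\rangle^2\big)\langle\bx,\bv\rangle^2=2,
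\]
valid for orthogonal unit vectors $\by$ and $\bv$.
If both lie in $X$, then all terms are non-negative, and the two terms $\bx=\pm\bv$ already add up to $2$.
This produces an orthonormal basis inside $X$.
Every other point of $X$, apart from the negatives of the basis vectors, then has to be $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$.
For the first step we keep the test polynomial of \cite{HNT23} and claim no novelty.
We prove that step in full, so that no cited result enters the proof of Theorem \ref{thm:main}.

The paper is arranged as follows.
Section 2 lists the harmonic polynomials we need and derives the identity above.
In Section 3, we determine the inner products.
Section 4 contains the proof of Theorem \ref{thm:main} and a comparison with earlier arguments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harmonic polynomials and moments}

We begin by recalling the classical zonal harmonics on $\Sph^3$.
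Fix $\by\in\Sph^3$.
The Newton kernel $|\bx-\by|^{-2}=(1-2\langle\bx,\by\rangle+|\bx|^2)^{-1}$ of $\R^4$ is harmonic near $\bx=\boldsymbol{0}$, and hence so is each homogeneous part of its Taylor series.
By the geometric series, the part of degree $\ell$ is
\[
Z_\ell(\bx):=\sum_{0\le k\le\ell/2}(-1)^k\binom{\ell-k}{k}\big(2\langle\bx,\by\rangle\big)^{\ell-2k}|\bx|^{2k}\in{\rm Harm}_\ell(\R^4).
\]
For $\bx\in\Sph^3$, in terms of $u:=4\langle\bx,\by\rangle^2$, this reads
\begin{equation}\label{eq:zonal}
Z_2=u-1,\qquad Z_4=u^2-3u+1,\qquad Z_{10}=u^5-9u^4+28u^3-35u^2+15u-1.
\end{equation}

\begin{lem}\label{lem:moment}
Let $X\subset\Sph^3$ be a spherical $\{4,2\}$-design.
For orthogonal $\by,\bv\in\Sph^3$, we have
\[
\sum_{\bx\in X}\big(1-4\langle\bx,\by\rangle^2\big)\langle\bx,\bv\rangle^2=\frac{|X|}{12}.
\]
\end{lem}
\begin{proof}
Put $a=\langle\bx,\by\rangle$ and $b=\langle\bx,\bv\rangle$.
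Since $Z_2$ and $Z_4$ have mean $0$ on $X$, the means of $u$ and $u^2$ are $1$ and $2$.
Thus $a^2$ and $a^4$ have means $\frac14$ and $\frac18$, and likewise for $b^2$ and $b^4$.
The polynomial $a^4-6a^2b^2+b^4={\rm Re}\,(a+ib)^4$ is harmonic, so $a^2b^2$ has mean $\frac1{24}$.
Hence $(1-4a^2)b^2$ has mean $\frac14-\frac16=\frac1{12}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear programming and inner products}

This section treats the equality case of the linear programming bound of \cite[Theorem 3.2]{HNT23}.
Up to scaling, the polynomial $F$ below is the one found there.

\begin{prop}\label{prop:inner}
Let $X$ be as in Theorem \ref{thm:main}.
If $\bx,\by\in X$ and $\bx\neq\pm\by$, then $\langle\bx,\by\rangle\in\{0,\pm\frac12\}$.
\end{prop}
\begin{proof}
Fix $\by\in X$.
By \eqref{eq:zonal}, on $\Sph^3$ we have
\[
F:=Z_{10}+2Z_4+4Z_2+3=u(u-1)^2(u^2-7u+13).
\]
The first expression gives $\sum_{\bx\in X}F(\bx)=3\cdot24=72$.
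The second gives $F\ge0$, because $u\ge0$ and $u^2-7u+13>0$.
At each of the points $\pm\by\in X$ we have $u=4$ and $F=36$.
Therefore $F$ vanishes at all other points of $X$, which means that $u\in\{0,1\}$ there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness via an orthonormal basis}

We now find an orthonormal basis in $X$ and read off the coordinates of the remaining points.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\by\in X$, and let $\bv$ be a unit vector in the hyperplane $\by^\perp$.
In the sum of Lemma \ref{lem:moment}, the terms with $\bx=\pm\by$ or $\langle\bx,\by\rangle=\pm\frac12$ are zero.
By Proposition \ref{prop:inner}, what remains is
\begin{equation}\label{eq:key}
\sum_{\bx\in X\cap\by^\perp}\langle\bx,\bv\rangle^2=2.
\end{equation}
In particular, no such $\bv$ is orthogonal to all of $X\cap\by^\perp$, so this set contains a basis $\be_1,\be_2,\be_3$ of $\by^\perp$.
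For $\bv=\be_i$, the terms $\bx=\pm\be_i$ exhaust the sum \eqref{eq:key}, and so $\langle\be_j,\be_i\rangle=0$ for $j\ne i$.
Together with $\be_4:=\by$, we obtain an orthonormal basis of $\R^4$ contained in $X$.

Apply an orthogonal transformation to make it the standard basis.
By Proposition \ref{prop:inner}, a point of $X$ other than $\pm\be_1,\ldots,\pm\be_4$ has all its coordinates in $\{0,\pm\frac12\}$.
As its norm is $1$, none of them is $0$.
Thus
\[
X\subset\{\pm\be_1,\ldots,\pm\be_4\}\cup\big\{\big(\pm\tfrac12,\pm\tfrac12,\pm\tfrac12,\pm\tfrac12\big)\big\}.
\]
The orthogonal transformation
\[
(x_1,x_2,x_3,x_4)\longmapsto\tfrac{1}{\sqrt2}(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4)
\]
sends each of these vectors into $\frac1{\sqrt2}\mathbf{D}_4$.
Since $|X|=24=|\mathbf{D}_4|$, it maps $X$ onto $\frac1{\sqrt2}\mathbf{D}_4$.
\end{proof}

Let us compare this with the other two ways of passing from Proposition \ref{prop:inner} to Theorem \ref{thm:main}.
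The proof in \cite[Section 5]{HNT23} also finds an octahedron in $\by^\perp$.
It gets there through distance distributions, the theorem on derived designs \cite[Theorem 8.2]{DGS77} and the uniqueness of the tight $3$-design on $\Sph^2$.
It then determines and aligns the other two layers, solving five Vandermonde systems in all.
Here \eqref{eq:key} gives the octahedron without counting the points of any layer, and the other layers need no separate study.
The root system argument first makes $\sqrt2X$ into a root system, or a subset of one, either by a maximality bound or by passing to the lattice it generates.
It then relies on the list $A_1,A_2,A_3,A_4,D_4$ of possible components.
In our proof neither this reduction nor the list is needed.

\begin{rem}
The individual devices used above are familiar, and only their combination into a proof of Theorem \ref{thm:main} is offered as new.
Isolating one layer by a polynomial weight is the idea behind the derived designs of \cite[Section 8]{DGS77}.
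The deduction from \eqref{eq:key} is the standard fact that a Parseval frame of unit vectors is an orthonormal basis.
Taking coordinates in an orthogonal frame found inside a configuration is also classical, as in Conway's characterization of the Leech lattice \cite{Conway69}.
Finally, Klappenecker-R\"otteler \cite[Theorem 4]{KR05} extract orthonormal bases from a design in a similar complex setting: a projective $2$-design of $d(d+1)$ lines in $\mathbb{C}^d$ with angle set $\{0,1/d\}$ is a union of mutually unbiased bases.
Their proof uses the regularity of the associated scheme.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
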